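\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\de}{\backslash}

\begin{document}

\title{\bf A short proof of Ding's theorem on $K_{2,n}$-minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding characterized the 2-connected graphs with no large $K_{2,n}$-minor in terms of 2-sums, fans and strips. We give a short, self-contained proof of his theorem. The main step is an exchange argument showing that every 3-connected graph with no $K_{2,n}$-minor can be partitioned into a bounded number of induced paths.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. A graph is {\it $K_{2,n}$-free} if it has no $K_{2,n}$-minor.

The case of $K_{1,n}$ suggests our approach. By a result of Robertson and Seymour (see \cite[Proposition 1.2]{Ding}), a connected graph with no $K_{1,n}$-minor is a subdivision of a graph of bounded size. In particular, its vertex set splits into a bounded number of induced paths. We show that the same kind of partition exists in 3-connected $K_{2,n}$-free graphs, and that it leads quickly to the structure theorem of Ding \cite{Ding}. We first recall his definitions.

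Two chords of a cycle {\it cross} if their four ends are distinct and alternate around the cycle. A graph is {\it type-I} if it has a Hamiltonian cycle $C$, its {\it reference cycle}, such that no chord is crossed twice and any two crossing chords can be written as $ab,cd$ with $ac,bd\in E(C)$. We write $\mathcal P$ for the class of these graphs.

Let $H$ be type-I, and suppose that deleting two edges $e,f$ from its reference cycle leaves two paths such that every chord joins one to the other. If one path is a single vertex, then $H$ is a {\it fan}; that vertex is its {\it center} and the other path is its {\it rim}. Otherwise, any graph of minimum degree at least two that arises from $H$ by deleting none, one or both of $e,f$ is a {\it strip}. In both cases the ends of $e$ and $f$ are the {\it corners}, and the other vertices are {\it interior}. To form an {\it augmentation} of a graph $G_0$, take disjoint fans and strips and identify the corners of each with distinct vertices of $G_0$. Two corners may go to the same vertex only if one is a center and the other is a center or a corner of a strip. The augmentations of graphs with at most $m$ vertices form the class $\mathcal A_m$.

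Let $z_1,z_2$ be vertices of degree two in disjoint graphs $G_1,G_2$. To form a {\it $2$-sum} over $z_1$ and $z_2$, delete these vertices and identify the two neighbors of $z_1$ with the two neighbors of $z_2$, keeping one copy of a doubled edge. The two resulting vertices are the {\it joins}. The class $\mathcal G_1\oplus\mathcal G_2$ consists of the graphs obtained from a member of $\mathcal G_1$ by 2-summing members of $\mathcal G_2$ over a (possibly empty) stable set of its vertices of degree two. Put $\mathcal G^1=\mathcal G$ and $\mathcal G^{k+1}=\mathcal G^k\oplus\mathcal G$. Finally, let $\mathcal K_2=\{K_{2,s}:s\ge2\}$, and call a class of 2-connected graphs {\it minor-closed} if it contains all 2-connected minors of its members.

\begin{theorem}[Ding \cite{Ding}]\label{thm:main}
A minor-closed class $\mathcal G$ of $2$-connected graphs satisfies $\mathcal K_2\not\subseteq\mathcal G$ if and only if $\mathcal G\subseteq(\mathcal P\cup\mathcal A_m)^m$ for some $m$.
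\end{theorem}

Solava \cite{Sol} refined this description for 3- and 4-connected graphs, and Bousquet, Pierron and Wesolek \cite{BPW} proved some of its corollaries directly. The only earlier proof of the whole theorem that we know is Ding's. It finds one long fan or strip, using Ramsey's theorem and a theorem on unavoidable 0-1 matrices, then shrinks it and applies induction. This requires a long case analysis of how fans and strips can overlap \cite[Section 5]{Ding}.

Here all the fans and strips are cut from one fixed system of paths, so their disjointness is built in. The case analysis, the matrix theorem and Ramsey's theorem are no longer needed. Apart from elementary facts about connectivity, we use only Menger's theorem, the fact that outerplanar graphs are $K_{2,3}$-free, and the Erd\H{o}s--Szekeres theorem \cite{ES} that a sequence of $n^2$ distinct numbers has a monotone subsequence of length $n$. For $K_{2,n}$-free graphs we obtain $m=2^{O(n^5\log n)}$, whereas the bound in \cite{Ding} nests several exponentials.

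Call a graph {\it internally $3$-connected} if it arises from a 3-connected graph by subdividing some edges once each. Section 2 reduces the problem to such graphs, Section 3 partitions them into few induced paths, and Section 4 turns the paths into fans and strips. Section 5 treats the converse and completes the proof. Sections 2 and 5 follow Ding's outline, and other borrowed ideas are credited where they are used.

We end with terminology. Throughout, $n\ge3$. A vertex set is {\it connected} if it is nonempty and induces a connected subgraph. A path may have just one vertex, and we often identify it with its vertex set. A {\it model} in $G$ is a triple $(A,B,X)$ of disjoint vertex sets such that $A$ and $B$ are connected and each vertex of $X$ has neighbors in both. Its {\it size} is $|X|$, and $\beta(G)$ is the largest size of a model. Thus $G$ is $K_{2,n}$-free if and only if $\beta(G)<n$.

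Let $P=p_1p_2\ldots$ and $Q=q_1q_2\ldots$ be disjoint directed paths. A {\it rung} is an edge between them. A {\it long rung} is a path of length at least two between them whose interior avoids $P\cup Q$. Rungs $p_iq_{j'}$ and $p_{i'}q_j$ with $i<i'$ and $j<j'$ form a {\it cross}. As in \cite{Ding}, it is {\it small} if $i'=i+1$ and $j'=j+1$, and {\it big} otherwise. To {\it switch} at the cross is to replace $P,Q$ by $p_1\ldots p_iq_{j'}\ldots$ and $q_1\ldots q_jp_{i'}\ldots$. If the cross is big, then $p_i\ldots p_{i'}$ or $q_j\ldots q_{j'}$ is a long rung of the new paths.

\section{Decomposing along 2-cuts}

In this section $\mathcal H$ is any class that contains $K_{2,3}$, all type-I graphs, and all internally 3-connected $K_{2,n+1}$-free graphs. Our aim is the following version of \cite[Lemma 2.1]{Ding}.

\begin{lemma}\label{lem:reduce}
Every $2$-connected $K_{2,n}$-free graph belongs to $\mathcal H^{2n}$.
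\end{lemma}

We start with a classical rerouting argument that goes back to Tutte \cite{T63}.

\begin{lemma}\label{lem:tutte}
Let $K$ be a connected set in a $3$-connected graph $G$. If $G\de K$ has an $xy$-path, then it has an induced $xy$-path $P$ such that $G\de P$ is connected.
\end{lemma}

\begin{proof}
Choose an induced $xy$-path $P$ in $G\de K$ so that the component $K'$ of $G\de P$ containing $K$ is as large as possible. Suppose there is another component $D$. No neighbor $w$ of $K'$ lies strictly between two neighbors of $D$ on $P$, for otherwise an induced $xy$-path within $(P\de w)\cup D$ would be a better choice. So if we divide $P$ into edge-disjoint subpaths at the neighbors of $K'$, each component other than $K'$ has all its neighbors in one subpath. Since $P$ is induced, the two ends of the subpath for $D$ separate $D$ from $K'$, a contradiction.
\end{proof}

The next lemma is a form of \cite[Lemma 2.8]{Ding}. Rerouting and switching are used in a similar way in \cite{BPW}.

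\begin{lemma}\label{lem:rung}
Let $e,f$ be distinct edges of a $3$-connected graph $H$. Then some two disjoint paths from the ends of $e$ to the ends of $f$ have a long rung, unless $H=K_4$ and $e,f$ are disjoint.
\end{lemma}

\begin{proof}
Menger's theorem gives disjoint paths $P=p_1p_2\ldots$ and $Q=q_1q_2\ldots$ from the ends of $e$ to the ends of $f$. Applying Lemma \ref{lem:tutte} to each in turn, with the other as $K$, we may assume that both are induced and that $H\de P$ and $H\de Q$ are connected. Any component of $H\de(P\cup Q)$ then has neighbors on both paths and yields a long rung. A big cross also yields one, after switching. So assume that there is neither.

Having degree at least three, $p_1$ has a neighbor $q_j$ with $j>1$, and $q_1$ has a neighbor $p_i$ with $i>1$. Any two such rungs cross, so $i=j=2$. Hence $p_2,q_2$ are the only neighbors of the set $\{p_1,q_1\}$. By 3-connectivity, $H=K_4$ and $f=p_2q_2$.
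\end{proof}

A {\it network} is a graph $N$ with two {\it terminals} $s,t$ such that the graph $N^+$, formed by adding a vertex $z$ adjacent to $s$ and $t$, is 2-connected. It is {\it trivial} if it is a single edge. Let $\mu(N)$ be the largest size of a model $(A,B,X)$ in $N$ with $s\in A$ and $t\in B$. A nontrivial network has an $st$-path of length at least two, so it has $\mu(N)\ge1$. We use $\mu$ to bound the depth of a decomposition; compare the ``scores'' of \cite{CCDSY}.

To {\it substitute} networks $N_1,\ldots,N_j$ into a network $T$, choose pairwise nonadjacent nonterminal vertices $v_1,\ldots,v_j$ of degree two in $T$, and 2-sum each $N_i^+$ to $T$ over its added vertex and $v_i$. The result is a network with the terminals of $T$.

\begin{lemma}\label{lem:subst}
Let $N$ be obtained by substituting nontrivial networks $N_1,\ldots,N_j$ into $T$.\\
\indent{\rm(1)} The graphs $T^+$ and $N_i^+$ are minors of $N^+$, and $\mu(N_i)\le\mu(N)$.\\
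\indent{\rm(2)} If $T^+$ and all $N_i^+$ are type-I, then so is $N^+$.
\end{lemma}

\begin{proof}
(1) Reducing each $N_i$ to a path of length two gives $T^+$. A cycle of $T^+$ through $z$ and $v_i$ yields two disjoint paths in $N$ from $s,t$ to the terminals of $N_i$ that avoid the rest of $N_i$. Contracting them shows that $N_i^+$ is a minor of $N^+$. Adding them to a model in $N_i$ shows that $\mu(N_i)\le\mu(N)$.

(2) Deleting the added vertex from the reference cycle of $N_i^+$ leaves a Hamiltonian path of $N_i$ between its terminals. Insert this path in place of $v_i$ in the reference cycle of $T^+$, for each $i$. No new crossing arises, and every old crossing keeps its two cycle edges.
\end{proof}

Say that $N$ has {\it height at most $h$}, with {\it top} $T$, if $T^+\in\mathcal H$ and $N$ is obtained by substituting networks of height at most $h-1$ into $T$. Here $h\ge1$, and $N=T$ if $h=1$. Performing the substitutions level by level, starting from the top, shows that $N^+\in\mathcal H^h$.

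\begin{lemma}\label{lem:height}
If $N^+$ is $K_{2,n+1}$-free, then the network $N$ has height at most $2\mu(N)+1$, with a top $T_0$ such that $T_0^+$ is type-I.
\end{lemma}

\begin{proof}
We use induction on the number of edges. If $N$ is trivial, take $T_0=N$. Otherwise we claim that $N$ is obtained by substituting nontrivial networks $N_1,\ldots,N_j$ ($j\ge0$), each with fewer edges than $N$, into a network $T$ such that

\smallskip
(a) $T^+$ is type-I, \quad or \quad (b) $T^+\in\mathcal H$ and $\mu(N_i)<\mu(N)$ for all $i$.
\smallskip

The claim suffices, since the induction hypothesis applies to each $N_i$ by Lemma \ref{lem:subst}(1). In case (a), form $T_0$ by substituting the tops of the $N_i$ into $T$, and use Lemma \ref{lem:subst}(2). In case (b), $N$ has height at most $2\mu(N)$, and we substitute $N$ into a path $T_0$ of length two.

The proof of the claim follows the usual decomposition along 2-cuts \cite{T66}. If $st\in E(N)$, substitute $N\de st$ into a triangle $T$. Then $T^+$ is a 4-cycle with a chord, and (a) holds. So let $st\notin E(N)$. If $N\de\{s,t\}$ is disconnected, then $N$ is the union of two nontrivial networks $N_1,N_2$ sharing only their terminals $s,t$. Since $\mu(N)\ge\mu(N_1)+\mu(N_2)$, (b) holds with $T^+=K_{2,3}$.

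Now let $N\de\{s,t\}$ be connected. Choose a 2-connected graph $H$ with an edge $e=st$, and with as few vertices as possible, such that $N$ arises from $H\de e$ by replacing each edge $f$ by a network $N_f$ whose terminals are the ends of $f$. (One candidate is $N+st$.) Suppose that $\{x,y\}$ is a 2-cut of $H$. It is not $\{s,t\}$, and some component $D$ of $H\de\{x,y\}$ avoids both $s$ and $t$. Replace $H[D\cup\{x,y\}]$ by a single edge $xy$, whose network is the union of the networks of the replaced edges. This contradicts the choice of $H$. So $H$ is a triangle or is 3-connected.

Form $T$ from $H\de e$ by subdividing once each edge $f$ for which $N_f$ is nontrivial, and let the $N_i$ be these networks. If $H$ is a triangle, then $T^+$ is a cycle and (a) holds. Otherwise $T^+$ is internally 3-connected, so $T^+\in\mathcal H$ by Lemma \ref{lem:subst}(1). Thus (b) holds unless some nontrivial $N_f$ has $\mu(N_f)=\mu(N)$.

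In that event, two disjoint paths from $s,t$ to the ends of $f$ that avoid the rest of $N_f$ cannot have a long rung with interior outside $N_f$, since it would enlarge a best model of $N_f$. By Lemma \ref{lem:rung}, $H=K_4$ and $f=xy$ is disjoint from $e$. Each of the other four edges $g$ is a rung for a suitable choice of the two paths, so $N_g$ is trivial. Hence $T^+$ is a 6-cycle $zsxvytz$ with chords $sy$ and $xt$, and (a) holds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reduce}]
Let $st$ be an edge of the given graph $G$, and let $N=G\de st$. Then $N^+$ is $G$ with one edge subdivided, so it is 2-connected and $K_{2,n+1}$-free. Since $\mu(N)\le n-1$, Lemma \ref{lem:height} gives $N^+\in\mathcal H^{2n-1}$. Finally, $G$ is a 2-sum of $N^+$ and a triangle.
\end{proof}

\section{Partitioning into induced paths}

This section contains the main step of the proof. Put $d=2n^5+4n^4$.

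\begin{theorem}\label{thm:paths}
The vertex set of every internally $3$-connected $K_{2,n}$-free graph can be partitioned into at most $2nd^{2d}$ induced paths.
\end{theorem}

We need the result on $K_{1,n}$ in the following form.

\begin{lemma}\label{lem:star}
Let $H$ be a connected graph in which every tree has fewer than $n$ leaves. Then at most $n^4$ vertices of $H$ lie in triangles, and $V(H)$ can be partitioned into at most $n^5$ induced paths that use no edge of a triangle.
\end{lemma}

\begin{proof}
All degrees are less than $n$. Let $M$ be a maximal set of vertices of degree at least three that are pairwise at distance at least three. If there is no vertex of degree at least three, let $M$ consist of any one vertex. The stars centered in $M$ are disjoint and so extend to a spanning tree. Counting its leaves gives $|M|<n$.

Let $W$ be the set of vertices within distance three of $M$, so that $|W|\le n^4$. Then $W$ contains all vertices of degree at least three and all their neighbors. It also contains every triangle, since a triangle without such a vertex is all of $H$. Each component of $H\de W$ is a path with a neighbor in $W$, so there are at most $(n-1)|W|$ components. These and the single vertices of $W$ form the partition.
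\end{proof}

A {\it bond} of $G$ is a partition $(A,B)$ of $V(G)$ into two connected sets. Its {\it boundary} is the set of all ends of edges between $A$ and $B$. The auxiliary graph in the next proof comes from \cite[Lemma 3.1]{Ding}.

\begin{lemma}\label{lem:bond}
Let $Y$ be the boundary of a bond $(A,B)$ in a $3$-connected $K_{2,n}$-free graph $G$. Then $Y$ can be partitioned into at most $2n^5$ induced paths, and at most $2n^4$ vertices of $Y$ have a neighbor outside $Y$.
\end{lemma}

\begin{proof}
The neighbors of a component of $G[A\de Y]$ all lie in $A\cap Y$. There are at least three of them, because they separate the component from $B$. Form $H$ from $G[A\cap Y]$ by making each of these neighborhoods a clique. Then $H$ is connected. Every added edge lies in a triangle of $H$, as does every vertex of $A\cap Y$ with a neighbor outside $Y$.

Suppose a tree in $H$ has at least $n$ leaves. Its other vertices, together with the components of $G[A\de Y]$ adjacent to them, form a connected set $A'$ in $G$. Every leaf has neighbors in both $A'$ and $B$, a contradiction. So Lemma \ref{lem:star} applies to $H$, and the paths it gives are induced paths of $G$. Now treat $B\cap Y$ in the same way.
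\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:paths}]
First let $G$ be 3-connected and $K_{2,n}$-free. Partition $V(G)$ into $k$ induced paths with $k$ minimum, and let $Z$ consist of one vertex from each path. We show that $k\le d^d$, and may assume $k\ge3$.

We contract $G$ to a 2-connected graph $\Gamma$ on $Z$ as follows. While the current graph $G'$ has a vertex $v\notin Z$, choose a neighbor $w$ of $v$ that is not a cut vertex of $G'\de v$; every end-block of $G'\de v$ contains one. Contracting $v$ into $w$ preserves 2-connectivity. At the end, $V(G)$ is partitioned into $k$ connected sets, called {\it cells}, each contracted to its own vertex of $Z$.

\smallskip
$(*)$ {\it The boundary $Y$ of any bond of $G$ meets at most $d$ cells.}
\smallskip

Let $W$ be the set of vertices of $Y$ with a neighbor outside $Y$, and let $c$ be the number of cells contained in $Y\de W$. Deleting $W$ from our $k$ paths leaves at most $k+|W|$ induced paths, each inside $Y$ or disjoint from $Y$. At least $c$ of them are inside $Y$, since distinct vertices of $Z$ lie on distinct paths. Those disjoint from $Y$ partition $V(G)\de Y$. Combine these with the partition of $Y$ from Lemma \ref{lem:bond}. By the minimality of $k$,
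\[
k\le (k+|W|-c)+2n^5 .
\]
Every other cell that meets $Y$ meets $W$, because cells are connected. So $Y$ meets at most $c+|W|\le 2n^5+2|W|\le d$ cells, proving $(*)$.

We now bound the degree and diameter of $\Gamma$ (compare \cite[Lemma 4.4]{Ding}). Since $\Gamma$ is 2-connected, each cell forms a bond with its complement. So $\Gamma$ has maximum degree less than $d$, by $(*)$. Next, Lemma \ref{lem:tutte}, with a third vertex as $K$, joins any two vertices of $Z$ by an induced path $P$ of $G$ that forms a bond with its complement. Every vertex of $P$ is in the boundary of this bond, as its degree is at least three. So $P$ meets at most $d$ cells, and $\Gamma$ has diameter less than $d$. Therefore $k\le d^d$.

Finally, suppose that some edges of $G$ are subdivided once and the result is $K_{2,n}$-free. Our $k$ paths, subdivided where necessary, remain induced. Each new vertex outside them is the middle of a long rung, and any two of the paths have fewer than $n$ such rungs. Taking these vertices as further paths gives at most $k+nk^2\le2nd^{2d}$ paths.
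\end{proof}

\section{Forming fans and strips}

In this section we convert a partition into paths to an augmentation.

\begin{theorem}\label{thm:aug}
There is a polynomial $f(n,k)$ such that every internally $3$-connected $K_{2,n}$-free graph whose vertex set can be partitioned into $k$ induced paths belongs to $\mathcal A_{f(n,k)}$.
\end{theorem}

Two lemmas will tell us where to cut the paths. Both use the familiar {\it interval property}: if a family of subpaths of a path has no $r$ disjoint members, then fewer than $r$ vertices meet all its members. (Repeatedly take the last vertex of the member that ends first among those not yet met.)

\begin{lemma}\label{lem:cut}
Let a path $P$ and connected sets $A_1,\ldots,A_j$ be pairwise disjoint in a $K_{2,n}$-free graph. Then $P$ has a set $W$ of at most $nj^2$ vertices such that each component of $P\de W$ has neighbors in at most one $A_i$.
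\end{lemma}

\begin{proof}
For $i\ne i'$, there are no $n$ disjoint subpaths of $P$ with neighbors in both $A_i$ and $A_{i'}$. Apply the interval property for each pair $i,i'$.
\end{proof}

Call two disjoint paths {\it parallel} if they can be directed so that they have no big cross. The next proof combines the Erd\H{o}s--Szekeres theorem with a piercing theorem of Gy\'arf\'as and Lehel \cite{GL}, which we reprove in the case needed. Vatter \cite[Theorem 3.1]{V} used this combination for grid classes of permutations, extending \cite{HV}.

\begin{lemma}\label{lem:parallel}
For any disjoint paths $P,Q$ in a $K_{2,n}$-free graph, there is a set $W$ of at most $n^4$ vertices such that every path in $P\de W$ is parallel to every path in $Q\de W$.
\end{lemma}

\begin{proof}
Let $r=n^2$. Call a pair $(P',Q')$ of subpaths of $P$ and $Q$ {\it bad} if they are not parallel. There are no $r$ pairwise vertex-disjoint bad pairs. Otherwise, by the Erd\H{o}s--Szekeres theorem, $n$ of them occur in the same order on $P$ and on $Q$, after reversing $Q$ if necessary. Each of these contains a big cross. Switching at all $n$ crosses gives two disjoint paths with $n$ disjoint long rungs, and hence a $K_{2,n}$-minor.

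Call a subpath $I$ of $P$ {\it rich} if there is a list of $r$ bad pairs whose $P$-parts lie in $I$ and whose $Q$-parts are disjoint. Suppose there are $r$ disjoint rich subpaths, and order each of their lists along $Q$. Among the first entries of the lists, select one whose $Q$-part ends earliest. Discard its list and the first entry of every other list. All remaining $Q$-parts lie beyond the selected one, so $r$ such steps select $r$ disjoint bad pairs, a contradiction.

By the interval property, fewer than $r$ vertices meet all rich subpaths. Deleting them from $P$ leaves at most $r$ paths $I$, none of them rich. For each such $I$, fewer than $r$ vertices of $Q$ meet all bad pairs whose $P$-part lies in $I$. Altogether, fewer than $r^2$ vertices meet every bad pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aug}]
Let $G$ be the graph. Here {\it bounded} means bounded by a polynomial in $n$ and $k$.

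Apply Lemma \ref{lem:parallel} to every two of the $k$ paths. Split the paths at the vertices obtained, making each such vertex a path by itself. A single vertex is parallel to any path disjoint from it, and two disjoint subpaths of an induced path have at most one rung. So $V(G)$ is now partitioned into a bounded number of pairwise parallel induced paths, which we call {\it rails}. Every edge lies on a rail or is a rung between two rails.

For each pair of rails, fix directions in which the pair has no big cross. Only rungs of the same pair are said to cross. No rung $p_iq_j$ is crossed twice, since the only candidates $p_{i-1}q_{j+1}$ and $p_{i+1}q_{j-1}$ would form a big cross. By Lemma \ref{lem:cut}, there is a bounded set $W$ such that, for every rail $P$, each component of $P\de W$ sends all its rungs to a single rail. Call these components {\it segments}.

We first form the strips. Let $X\subseteq P$ and $Y\subseteq Q$ be segments joined by a rung, where $P,Q$ are rails. Let $X_Y$ be the minimal subpath of $X$ containing all vertices of $X$ with a neighbor in $Y$, and define $Y_X$ likewise. Let $F$ be the set of rungs $g$ such that both $g$ and the rung crossing $g$, if there is one, join the interior of $X_Y$ to the interior of $Y_X$. Thus a rung that crosses a member of $F$ is itself in $F$. Let $X'\subseteq X$ and $Y'\subseteq Y$ be the minimal, possibly empty, subpaths containing the ends of the rungs in $F$. If each has at least two vertices, put $S_{XY}=G[X'\cup Y']$.

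\smallskip
\noindent(i) {\it $S_{XY}$ is a strip whose corners are the ends of $X'$ and $Y'$, and it contains all edges of $G$ at its interior vertices.}

Join the first vertices of $X',Y'$ and join their last vertices, if they are not already adjacent. These two edges complete $X'\cup Y'$ to a reference cycle, since all crosses are small and no rung is crossed twice. Each corner is on a rung in $F$, so $S_{XY}$ has minimum degree at least two. Now let $g$ be a rung at an interior vertex of $X'$. Its other end is on $Q$. If that end came before $Y'$, then $g$ would cross a member of $F$ at the first vertex of $X'$. This would give $g\in F$, contrary to the definition of $Y'$. Likewise that end does not come after $Y'$. Interior vertices of $Y'$ are treated symmetrically.

\smallskip
\noindent(ii) {\it If $X$ is joined by rungs to distinct segments $Y$ and $Z$, then $X_Y$ avoids the interior of $X_Z$. In particular, the strips are pairwise disjoint.}

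Both $Y$ and $Z$ lie on $Q$, say with $Y$ first. A vertex of $W$ lies between them, so a cross formed by an $XY$-rung and an $XZ$-rung would be big. Hence $X_Y$ ends no later than $X_Z$ begins, which proves (ii).

\smallskip
Let $U$ consist of $W$ and, for all pairs $X,Y$ as above, the first two and last two vertices of $X_Y$ and of $Y_X$, together with the ends of $X'$ and $Y'$. Then $U$ is bounded and contains all corners of the strips. By (ii), it contains none of their interior vertices.

\smallskip
\noindent(iii) {\it A rung with no end in $U$ lies in a strip.}

Such a rung joins some $X_Y$ to $Y_X$, and avoids the first two and last two vertices of each. Since crosses are small, it belongs to $F$. Its ends are then interior vertices of $X'$ and $Y'$, so $S_{XY}$ is defined and contains it.

\smallskip
Next we form the fans. Deleting $U$ and the strips from the rails leaves a bounded number of paths. By (iii), all rungs at these paths end in $U$. Apply Lemma \ref{lem:cut} to each of the paths, with the single vertices of $U$ as the sets $A_i$. After deleting a further bounded set $U'$, we have a bounded number of paths $L$, each sending all its rungs to a single vertex of $U$.

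Let $L'$ be the minimal, possibly empty, subpath of $L$ containing all vertices of $L$ that are on rungs. The vertices of $L\de L'$ have degree at most two in $G$. No two such vertices are adjacent, so $L\de L'$ has at most two vertices. If $L'$ has at least two vertices, then $L'$ and its rungs form a fan with rim $L'$, which contains all edges of $G$ at its interior vertices.

Let $G_0$ be obtained from $G$ by deleting the edges and the interior vertices of all these strips and fans. Its vertex set consists of $U$, $U'$ and at most four vertices of each $L$, so it is bounded. The strips and the rims are pairwise disjoint, and every center lies in $U$ and thus on no rim. Therefore $G$ is an augmentation of $G_0$.
\end{proof}

\section{Proving Theorem \ref{thm:main}}

It remains to bound $\beta$ on $(\mathcal P\cup\mathcal A_m)^m$. As in \cite[Section 6]{Ding}, we treat type-I graphs, augmentations and 2-sums separately. Crude constants suffice.

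\begin{lemma}\label{lem:typeI}
Every type-I graph $G$ has $\beta(G)\le8$.
\end{lemma}

\begin{proof}
We first show, by induction on the number of edges of $G$, that every subgraph $M$ of $G$ with no 4-cycle is outerplanar. This is clear if no chords cross. So let $ab,cd$ cross, with $ac,bd$ on the reference cycle $C$. These four edges form a cycle, so one of them is not in $M$. They are the only edges between the two paths of $C\de\{ac,bd\}$, as any other would cross $ab$ or $cd$. Hence replacing $ac,bd$ by $ab,cd$ in $C$ gives another reference cycle of $G$. We may therefore assume that the edge missing from $M$ is a chord. Delete it from $G$ and apply induction.

Next, no two vertices $u,v$ have five common neighbors. Otherwise three of them lie on one $uv$-path of $C$, in the order $u,x_1,x_2,x_3,v$, and $ux_3$ crosses both $x_1v$ and $x_2v$.

Now suppose that $(A,B,X)$ is a model of size nine. For each $x\in X$ choose one neighbor in $A$ and one in $B$. No pair is chosen five times, so some three vertices of $X$ have distinct pairs. Their six chosen edges and spanning trees of $G[A]$ and $G[B]$ form a subgraph with a $K_{2,3}$-minor and no 4-cycle. This contradicts the first paragraph.
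\end{proof}

\begin{lemma}\label{lem:glue}
{\rm(1)} Every $G\in\mathcal A_m$ has $\beta(G)\le65m$.\\
\indent{\rm(2)} If $\beta\le p$ on $\mathcal G_1$ and $\beta\le q$ on $\mathcal G_2$, where $p,q\ge1$, then every $G\in\mathcal G_1\oplus\mathcal G_2$ has $\beta(G)\le6pq$.
\end{lemma}

\begin{proof}
Let $(A,B,X)$ be a model in $G$. Both parts use one observation. Let $S$ be a subgraph of $G$, let $D$ consist of all but $c\ge1$ vertices of $S$, and suppose that $S$ contains all edges of $G$ at vertices of $D$. Then each of $A,B$ induces at most $c$ components in $S$, and each vertex of $X\cap D$ is adjacent in $S$ to a component of each kind. Hence
\[
|X\cap D|\le c^2\beta(S).
\]

(1) There are at most $m/2$ fans and strips, since each has at least two corners that are not centers, and all such corners are distinct. By the observation and Lemma \ref{lem:typeI}, each has at most $16\cdot8$ interior vertices in $X$. So $|X|\le m+64m$.

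(2) Let $G$ be obtained by 2-summing $G_1,\ldots,G_j\in\mathcal G_2$ to $G_0\in\mathcal G_1$ over its vertices $v_1,\ldots,v_j$. Let $D_i$ be the set of vertices of $G$ that come from $G_i$ and are not joins. By the observation, $|X\cap D_i|\le4q$. If $A$ or $B$ lies within some $D_i$, then $|X|\le4q+2\le6pq$.

Otherwise both $A$ and $B$ meet $G_0$. Restrict the model to $G_0$, and place each $v_i$ as follows. If $D_i$ meets $X$, then one join of $G_i$ is in $A$ and the other is in $B$, and we put $v_i$ in $X$. If not, we put $v_i$ in $A$ if a join is in $A$, and failing that, in $B$ if a join is in $B$. Every connection made through $G_i$ is now made through $v_i$, so we have a model in $G_0$. Its size is at least $|X|/(4q)$, and thus $|X|\le4pq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:typeI} and \ref{lem:glue}, every graph in $(\mathcal P\cup\mathcal A_m)^m$ has $\beta\le(390m)^m$. So no subclass of it contains $\mathcal K_2$.

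Conversely, let $\mathcal K_2\not\subseteq\mathcal G$. Since $\mathcal G$ is minor-closed, there is an $n\ge3$ such that all its members are $K_{2,n}$-free. By Theorems \ref{thm:paths} and \ref{thm:aug}, applied with $n+1$, we can choose $m\ge2n$ so that $\mathcal A_m$ contains all internally 3-connected $K_{2,n+1}$-free graphs. It also contains $K_{2,3}$. Lemma \ref{lem:reduce} now gives $\mathcal G\subseteq(\mathcal P\cup\mathcal A_m)^{2n}\subseteq(\mathcal P\cup\mathcal A_m)^m$.
\end{proof}

\end{document}
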